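\documentclass[prb,onecolumn,10pt]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb}

\begin{document}

\title{Polaritons in doped quantum well microcavities at arbitrary density:
closed equations and rigorous bounds for the Fermi edge response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear polariton modes of a microcavity containing a spin-polarized
two-dimensional electron gas, for a valence band hole of infinite mass. We show that the
optical response at all times and densities is generated by a closed pair of nonlinear
equations that contain no determinant. We then prove a correlation inequality for the
shaken-up Fermi sea. For a short-range attraction of any strength, it implies that the
response measured from threshold decreases strictly with the Fermi energy at every imaginary
time. It also encloses the response between two explicit functions, both of which decay with
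the Combescot--Nozi\`eres exponent. As a result, the lower polariton's share of the Rabi
splitting decreases with doping for every light-matter coupling. We also obtain two-sided
bounds on the lower polariton energy, a lower bound on its blueshift in terms of the Hopfield
coefficient, and a sum rule for its effective mass.
\end{abstract}

\maketitle

\section{Introduction}

Strong coupling of a cavity photon to an interband transition of a quantum well produces
microcavity polaritons \cite{review}. A two-dimensional electron gas (2DEG) in the well changes
their matter component, so that the electron density becomes a control parameter
\cite{Gabbay,Smolka,Sidler}. For a heavy hole, the exciton line turns into a Fermi edge
singularity \cite{Mahan,Anderson,ND}. Combescot and Nozi\`eres (CN) \cite{CN} found that the
absorption just above the threshold $\omega_1$ varies as $(\omega-\omega_1)^{\alpha-1}$, with
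$\alpha=(1-\delta_F/\pi)^2$ and $\delta_F$ the phase shift at the Fermi level.

The polaritons are the resonances of the photon spectral function
\begin{equation}
\mathcal A(\omega)=-\frac1\pi\,{\rm Im}\,\frac{1}{\omega+i0-\omega_c-\mathcal F(\omega+i0)},
\label{eq:A}
\end{equation}
where $\omega_c$ is the cavity energy and $\mathcal F$ the susceptibility of the 2DEG. Averkiev
and Glazov \cite{AG} used the threshold power law for $\mathcal F$. Baeten and Wouters (BW)
\cite{BW} evaluated the CN determinants numerically and showed that the power law fails once the
Rabi period is shorter than the Fermi time. For two values of the light-matter coupling they
found a Rabi splitting that mostly decreases with density, although it first rises at the larger
coupling. Pimenov \emph{et al.} \cite{Pimenov} later gave analytical results, including hole
recoil, for Fermi energies far below or far above the exciton binding energy.

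Much is known about the underlying x-ray edge problem. Ohtaka and Tanabe \cite{OT} summed the
golden rule over Slater determinants and obtained threshold amplitudes as well as exponents.
Wiener--Hopf methods address the long-time limit \cite{Janis,BasorChen}, and the ground state
overlap has been bounded rigorously \cite{GKM}. Parquet and renormalization group equations
capture the leading and subleading logarithms \cite{Kugler,Gievers}. Complete time traces are
still computed from determinants \cite{massgap}. To our knowledge, these works give neither an
exact closed flow in the density nor the sign of the density dependence away from limiting cases.

In this article we obtain three results for the model of BW. The first is an exact pair of
equations, Eq.~\eqref{eq:flow}, that generates the response for all densities at once. The
second is the monotonicity of the response in the density and in the electron-hole attraction,
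Eq.~\eqref{eq:mono}. The third is a two-sided bound, Eq.~\eqref{eq:bounds}, which holds at all
imaginary times and has the exact edge exponent on both sides. None of them needs a small
parameter.

Section~\ref{sec:chi} derives these results. Section~\ref{sec:pol} applies them to the polariton
energies, Rabi splitting, Hopfield coefficients and effective mass. Section~\ref{sec:end}
concludes.

\section{Optical susceptibility of the 2DEG}\label{sec:chi}

As in Refs.~\onlinecite{CN,BW}, the electrons are spin polarized, do not interact with each other
and are at zero temperature. The hole is immobile and acts on the $s$-wave states through a
separable potential. Before and after the absorption the Hamiltonians are ($\hbar=m_e=1$)
\begin{equation}
H_0=\sum_l\varepsilon_lc_l^\dagger c_l,\qquad H=H_0-v\,c^\dagger c,\qquad
c=\sum_lu_lc_l,\qquad v>0 .
\end{equation}
We drop the constant hole energy and take the optical matrix element to be $gu_l$. Let
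$|0\rangle$ be the Fermi sea, with Fermi energy $\mu$ and total energy $\mathcal E_0$, and let
$|\Psi\rangle=c^\dagger|0\rangle$. We define
\begin{equation}
F(\tau)=\langle\Psi|e^{-\tau(H-\mathcal E_0)}|\Psi\rangle,\qquad
G(\tau)=\langle0|e^{-\tau(H-\mathcal E_0)}|0\rangle,\qquad
\Phi(\tau)=e^{\omega_1\tau}F(\tau).
\end{equation}
Thus $\Phi$ is the Laplace transform of the absorption spectrum measured from its threshold. The
susceptibility is
\begin{equation}
\mathcal F(\omega)=-ig^2\!\int_0^\infty\! e^{i\omega t}F(it)\,dt\quad({\rm Im}\,\omega>0),
\qquad
\mathcal F(\omega)=-g^2\!\int_0^\infty\! e^{\omega\tau}F(\tau)\,d\tau\quad(\omega<\omega_1).
\label{eq:chi}
\end{equation}

The band enters through $\rho(\varepsilon)=\sum_lu_l^2\delta(\varepsilon-\varepsilon_l)$. In the
thermodynamic limit we take $\rho$ to be continuous and positive on $[0,W]$, with $0\le\mu<W$.
With $\Pi(z)=\int\rho(\varepsilon)\,d\varepsilon/(z-\varepsilon)$, the one-particle scattering
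data $\xi$ and $\nu$ are defined by
\begin{equation}
1+v\Pi(z)=\exp\int\frac{\xi(y)\,dy}{z-y},\qquad
\frac{\Pi(z)}{1+v\Pi(z)}=\int\frac{d\nu(E)}{z-E}.
\label{eq:xi}
\end{equation}
Inside the band $\pi\xi$ is the phase shift and $\nu$ has the density
$\nu(E)=\rho/|1+v\Pi|^2$. Between the bound state $\varepsilon_B<0$ and the band bottom, $\xi=1$.
The threshold and the exponent are
\begin{equation}
\omega_1=\mu-\int_{-\infty}^\mu\xi(y)\,dy,\qquad
\eta\equiv\frac{d\omega_1}{d\mu}=1-\xi(\mu),\qquad\alpha=\eta^2 .
\label{eq:thr}
\end{equation}

Sections~\ref{sec:flow} and \ref{sec:ineq} hold for every $\rho$. From Eq.~\eqref{eq:R} on we
assume, unless stated otherwise, that
\begin{equation}
\rho(\varepsilon)=\rho_0e^{-\kappa\varepsilon}\quad(0\le\varepsilon\le W),\qquad\kappa\ge0 .
\label{eq:band}
\end{equation}
This is a parabolic two-dimensional band with a Gaussian form factor and a cutoff $W$. The case
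$\kappa=0$ is the usual contact interaction with a sharp cutoff.

\subsection{Closed equations in time and density}\label{sec:flow}

We show that two functions $a(\tau,\mu)$ and $b(\tau,\mu)$, with
$a(0,\mu)=b(0,\mu)=\sqrt{\rho(\mu)}$, obey
\begin{equation}
\begin{aligned}
\partial_\tau a(\tau,\mu)&=v\,b(\tau,\mu)\int_\mu^We^{-\tau(\varepsilon-\mu)}
a(\tau,\varepsilon)^2\,d\varepsilon,\\
\partial_\tau b(\tau,\mu)&=-v\,a(\tau,\mu)\int_0^\mu e^{-\tau(\mu-\varepsilon)}
b(\tau,\varepsilon)^2\,d\varepsilon,
\end{aligned}
\label{eq:flow}
\end{equation}
and that the exact response is
\begin{equation}
F(\tau)=\int_\mu^We^{-\tau\varepsilon}a(\tau,\varepsilon)^2\,d\varepsilon\;
\exp\left[v\int_0^\tau\!dt\int_0^\mu\!d\varepsilon\;a(t,\varepsilon)b(t,\varepsilon)\right].
\label{eq:F}
\end{equation}

We start from the one-body formulation of Nozi\`eres and De Dominicis \cite{ND}. The free and
transient propagators satisfy
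\begin{equation}
\varphi_0(t)=\int_0^W\!\rho(\varepsilon)e^{-\varepsilon t}
[\theta(t)-\theta(\mu-\varepsilon)]\,d\varepsilon,\qquad
\varphi(t,t')=\varphi_0(t-t')+v\int_0^\tau\!\varphi_0(t-s)\varphi(s,t')\,ds,
\end{equation}
with $\theta(0)=0$. By Wick's theorem, $G$ is the Fredholm determinant of $1-v\varphi_0$ on
$[0,\tau]$, and
\begin{equation}
F=G\,\varphi(\tau,0),\qquad\partial_\tau\ln G=-v\,\varphi(\tau,\tau).
\label{eq:ND}
\end{equation}
The kernel is bounded. Hadamard's inequality therefore makes the Fredholm series of $G$ and $F$
converge to entire functions of $\tau$, and it allows the thermodynamic limit to be taken term by
term. Jensen's inequality gives $G\ge1$ for $\tau\ge0$, so $1-v\varphi_0$ is invertible there.

Let $f$ solve $(1-v\varphi_0)f=\sqrt{\rho(\mu)}\,e^{-\mu t}$ on $[0,\tau]$. By reflection,
$\tilde f(t)=e^{\mu\tau}f(\tau-t)$ solves the transposed equation with source
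$\sqrt{\rho(\mu)}\,e^{\mu t}$. We set $a=\tilde f(0)$ and $b=f(0)$.

The derivative $\partial_\mu\varphi_0(t-t')=-\rho(\mu)e^{-\mu t}e^{\mu t'}$ has rank one, so
$\partial_\mu\varphi(t,t')=-f(t)\tilde f(t')$. In particular,
\begin{equation}
\partial_\mu\varphi(\tau,0)=-e^{-\mu\tau}a^2,\qquad
\partial_\mu\varphi(0,\tau)=-e^{\mu\tau}b^2,\qquad
\partial_\mu\varphi(\tau,\tau)=-ab .
\label{eq:dmu}
\end{equation}
For a full or an empty band the kernel is of Volterra type. Hence $\varphi(\tau,0)=0$ at $\mu=W$,
and $\varphi(0,\tau)=\varphi(\tau,\tau)=0$ at $\mu=0$. Integrating Eq.~\eqref{eq:dmu} from these
end points and using Eq.~\eqref{eq:ND} gives Eq.~\eqref{eq:F}.

Next we differentiate the equations for $f$ and $\tilde f$ with respect to the end of the interval:
\begin{equation}
\partial_\tau f(t)=v\,\varphi(t,\tau)f(\tau),\qquad
\partial_\tau\tilde f(t)=v\,\tilde f(\tau)\varphi(\tau,t).
\end{equation}
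At $t=0$ these are Eqs.~\eqref{eq:flow}.

Differentiation with respect to the interval is Krein's method \cite{Krein}. Combining it with a
derivative in the Fermi level follows the treatment of the impenetrable Bose gas in
Ref.~\onlinecite{IIKS}. The outcome can be viewed as a continuum form of the Toda-type flows that
factorize a matrix exponential \cite{Watkins}.

Equations~\eqref{eq:flow} express each Taylor coefficient of $a$ and $b$ through lower ones, so
they determine $F$ uniquely. The functions $a$ and $b$ may have poles at complex zeros of $G$. The
resulting series for $F$ nevertheless converges for all complex $\tau$, including real times,
because $F$ is entire. For constant $\rho$, with $\lambda=v\rho_0$, the recursion involves only
polynomials and begins
\begin{equation}
\ln\frac{F(\tau)}{F(0)}=-\Big(\frac{W+\mu}2-\lambda W\Big)\tau+\frac{(W-\mu)^2}{24}\tau^2
-\frac{\lambda(W-\mu)^3}{72}\tau^3+\dots
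\end{equation}
These terms agree with the first three cumulants of $H-\mathcal E_0$ in the state $|\Psi\rangle$.

The derivation is unchanged for a real $s$-wave potential of any finite rank. Then $v$ is a
symmetric matrix, and $a,b$ are vectors whose initial value lists the form factors times the
square root of the density of states. The products in Eq.~\eqref{eq:flow} become
$a(\varepsilon)[a(\varepsilon)\cdot v\,b(\mu)]$ and $b(\varepsilon)[b(\varepsilon)\cdot v\,a(\mu)]$,
and those in Eq.~\eqref{eq:F} become $aa^T$ and $a\cdot v\,b$.

\subsection{A correlation inequality}\label{sec:ineq}

We now work with $n$ levels $\varepsilon_1<\dots<\varepsilon_n$ and $u_l>0$, of which $N<n$ are
filled. The one-particle Hamiltonian $h$ belonging to $H$ has modes $\psi_k$, with
$c=\sum_k\sqrt{\nu_k}\,\psi_k$, and interlacing energies
$E_1<\varepsilon_1<E_2<\dots<E_n<\varepsilon_n$. Let $|\Omega\rangle$ be the ground state of $H$
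with $N+1$ electrons. The index $j\le N+1$ labels its filled modes and $p>N+1$ its empty ones. Its
local propagator is
\begin{equation}
\mathcal G_\Omega(s)=\sum_p\nu_pe^{-E_ps},\qquad
\mathcal G_\Omega(-s)=-\sum_j\nu_je^{E_js}\qquad(s>0).
\end{equation}
The state $|\Psi\rangle$ is the Slater determinant of the space $\mathcal K_N$ spanned by $u$ and
the $N$ filled levels. The operator $q=\sum_{l>N}u_lc_l/F(0)$ satisfies $q|\Psi\rangle=|0\rangle$.
With $O(t)=e^{tH}Oe^{-tH}$ we define, for $0\le t,t'\le\tau$,
\begin{equation}
\langle O\rangle_\tau=\frac{\langle\Psi|e^{-\tau H}O|\Psi\rangle}
{\langle\Psi|e^{-\tau H}|\Psi\rangle},\qquad
\mathcal G_\tau(t,t')=\langle\mathcal Tc(t)c^\dagger(t')\rangle_\tau,\qquad
B_\tau(t)=\langle c^\dagger(t)\,q\rangle_\tau .
\end{equation}
The correlation inequality is
\begin{equation}
\partial_\tau\mathcal G_\tau(t,t')\ge0,\qquad\partial_\tau B_\tau(t)\le0 .
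\label{eq:corr}
\end{equation}

To prove it, we tridiagonalize $H_0$ starting from the orbital $u$ \cite{Wilson}. This gives a
chain with operators $d_0\propto c,d_1,\dots,d_{n-1}$, whose hopping amplitudes can be chosen
negative. The hole only changes the energy of site $0$. In the basis
$d^\dagger_{i_1}d^\dagger_{i_2}\cdots|{\rm vac}\rangle$ with $i_1<i_2<\dots$, hopping between
neighbors produces no fermionic sign \cite{LM}. Hence $e^{-tH}$ has nonnegative matrix elements.
By the Perron--Frobenius theorem, $|0\rangle$ and $|\Omega\rangle$ have positive components.

The operators $c$, $c^\dagger$ and $c^\dagger d_1^\dagger$ act at the end of the chain, so their
matrix elements are also nonnegative. Since
$d_1^\dagger|\Psi\rangle=-c^\dagger d_1^\dagger|0\rangle$ and $\langle\Psi|q^\dagger=\langle0|$,
we obtain
\begin{equation}
\langle d_1(\tau)c^\dagger(t)\rangle_\tau\le0,\qquad
\langle q^\dagger(\tau)c(t)\rangle_\tau\ge0,\qquad
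\langle q^\dagger(\tau)\,q\rangle_\tau\ge0 .
\label{eq:signs}
\end{equation}

Site $0$ is filled in $|\Psi\rangle$, and $|0\rangle$ is an eigenstate of $H_0$. Therefore
\begin{equation}
H|\Psi\rangle={\rm const}\,|\Psi\rangle-Jd_1^\dagger|0\rangle
=({\rm const}-Jd_1^\dagger q)|\Psi\rangle,\qquad J>0 .
\end{equation}
It follows that $\partial_\tau\langle O\rangle_\tau$ is $J$ times the connected correlation of
$q^\dagger(\tau)d_1(\tau)$ with $O$. Wick's theorem gives
\begin{equation}
\begin{aligned}
\partial_\tau\mathcal G_\tau(t,t')&=-J\,\langle q^\dagger(\tau)c(t)\rangle_\tau\,
\langle d_1(\tau)c^\dagger(t')\rangle_\tau,\\
\partial_\tau B_\tau(t)&=J\,\langle q^\dagger(\tau)\,q\rangle_\tau\,
\langle d_1(\tau)c^\dagger(t)\rangle_\tau .
\end{aligned}
\end{equation}
Together with Eq.~\eqref{eq:signs}, this proves Eq.~\eqref{eq:corr}.

Both functions are thus bounded by their limits $\tau\to\infty$, in which
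$\langle O\rangle_\infty=\langle\Omega|O|\Psi\rangle/\langle\Omega|\Psi\rangle$. These limits can
be computed. We introduce the dispersion function familiar from the golden-rule approach \cite{OT},
\begin{equation}
X(z)=\frac{\prod_j(z-E_j)}{\prod_{l\le N}(z-\varepsilon_l)},\qquad
\frac1{X(z)}=\sum_j\frac{\beta_j}{z-E_j}.
\end{equation}
Interlacing gives $\beta_j>0$ and $0<X(E_p)\le E_p-E_1$, and the behavior at infinity gives
$\sum_j\beta_j=1$. We set
\begin{equation}
\beta(t)=\sum_j\beta_je^{E_jt},\qquad\gamma(t)=\sum_p\nu_pX(E_p)e^{-E_pt},\qquad
\chi(t,t')=\int_0^\infty\!\gamma(t+s)\beta(t'+s)\,ds\ge0 .
\label{eq:bg}
\end{equation}

In the eigenbasis of $h$, the orbital $u$ has components $\sqrt{\nu_k}$ and level $l$ has
components $vu_l\sqrt{\nu_k}/(\varepsilon_l-E_k)$. So $\mathcal K_N$ consists of the vectors
$\sqrt{\nu_k}\,P(E_k)/\prod_{l\le N}(E_k-\varepsilon_l)$, with $P$ a polynomial of degree at most
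$N$. By Cramer's rule, $\langle\psi_j^\dagger\psi_p\rangle_\infty$ is component $p$ of the vector
in $\mathcal K_N$ that equals one on mode $j$ and zero on the other filled modes. Lagrange
interpolation gives
\begin{equation}
\langle\psi_j^\dagger\psi_p\rangle_\infty=\sqrt{\frac{\nu_p}{\nu_j}}\,
\frac{\beta_jX(E_p)}{E_p-E_j}.
\end{equation}
The other one-body averages equal those in $|\Omega\rangle$. Hence
$\mathcal G_\infty(t,t')=\mathcal G_\Omega(t-t')-\chi(t,t')$.

For $B_\infty$, consider the linear form
$w\mapsto\langle\Omega|\sum_kw_k\psi_k^\dagger|0\rangle/\langle\Omega|\Psi\rangle$. It depends only
on the $N+1$ components $w_j$, vanishes on the $N$ filled levels and equals one on $u$. These
conditions fix it, because $\langle\Omega|\Psi\rangle\ne0$. The form
$\sum_j\beta_jw_j/\sqrt{\nu_j}$ meets them, since $1/X(\varepsilon_l)=0$ for $l\le N$. Hence
$B_\infty(t)=\beta(t)$.

Finally, transposition gives $\mathcal G_\tau(t,t')=\mathcal G_\tau(\tau-t',\tau-t)$. We conclude
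that
\begin{equation}
\mathcal G_\Omega(t-t')-\mathcal G_\tau(t,t')\ge
\chi_\tau(t,t')\equiv\max\{\chi(t,t'),\chi(\tau-t',\tau-t)\},\qquad B_\tau(t)\ge\beta(t).
\label{eq:key}
\end{equation}

\subsection{Dependence on the attraction and on the density}

First-order perturbation theory in $v$ gives
$\partial_v\ln F=-\int_0^\tau\mathcal G_\tau(t,t^+)\,dt$ and
$\partial_v\omega_1=\mathcal G_\Omega(0^-)$. Equation~\eqref{eq:key} then yields
\begin{equation}
\partial_v\ln\Phi\ge I\equiv\int_0^\tau\chi_\tau(t,t)\,dt .
\label{eq:I}
\end{equation}
Multiplying all $u_l^2$ by a common factor is the same as multiplying both $v$ and $\Phi$ by it.
Therefore
\begin{equation}
\sum_lu_l^2\,\frac{\partial\ln\Phi}{\partial u_l^2}=1+v\,\partial_v\ln\Phi\ge1+vI .
\label{eq:Euler}
\end{equation}

To vary a single weight, we add a level $c_*$ at $\varepsilon=\varepsilon_l$, with the same
occupation as level $l$, and replace $c$ by $c+u_*c_*$. A rotation of the two degenerate levels
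shows that this amounts to $u_l^2\to u_l^2+u_*^2$. The perturbation of $H$ is
$-vu_*(c^\dagger c_*+c_*^\dagger c)-vu_*^2c_*^\dagger c_*$, and we expand to order $u_*^2$. All
double integrals below run over $0<t,t'<\tau$. For a filled level,
\begin{equation}
\frac{\partial\ln F}{\partial u_l^2}=v\tau+v^2\!\iint_{t>t'}\!e^{\varepsilon(t-t')}
\mathcal G_\tau(t,t'),\qquad
\frac{\partial\omega_1}{\partial u_l^2}=-v-v^2\!\int_0^\infty\!e^{\varepsilon s}
\mathcal G_\Omega(s)\,ds .
\end{equation}
For an empty level the photon can also create or remove the electron in $c_*$, which adds two
terms:
\begin{equation}
\begin{aligned}
\frac{\partial\ln F}{\partial u_l^2}&=e^{-\varepsilon\tau}\frac GF
+2v\int_0^\tau\!e^{-\varepsilon t}B_\tau(t)\,dt
-v^2\!\iint_{t<t'}\!e^{\varepsilon(t-t')}\mathcal G_\tau(t,t'),\\
\frac{\partial\omega_1}{\partial u_l^2}&=v^2\int_0^\infty\!e^{-\varepsilon s}
\mathcal G_\Omega(-s)\,ds .
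\end{aligned}
\end{equation}
We form $\ln\Phi=\ln F+\omega_1\tau$, insert Eq.~\eqref{eq:key} and drop the positive term
containing $G/F$. This gives $\partial\ln\Phi/\partial u_l^2\le-R_-(\varepsilon_l)$ for a filled
level and $\partial\ln\Phi/\partial u_l^2\ge R_+(\varepsilon_l)$ for an empty one, where
\begin{equation}
\begin{aligned}
R_-(\varepsilon)&=v^2\!\iint_{t>t'}\!e^{\varepsilon(t-t')}\chi_\tau
+v^2\!\int_0^\infty\!\min(s,\tau)\,e^{\varepsilon s}\mathcal G_\Omega(s)\,ds,\\
R_+(\varepsilon)&=v^2\!\iint_{t<t'}\!e^{\varepsilon(t-t')}\chi_\tau
+v^2\!\int_0^\infty\!\min(s,\tau)\,e^{-\varepsilon s}\mathcal G_\Omega(-s)\,ds
+2v\!\int_0^\tau\!e^{-\varepsilon t}\beta(t)\,dt .
\end{aligned}
\label{eq:Rpm}
\end{equation}

Both terms of $R_-$ are nonnegative. With $x_j=\varepsilon-E_j$, the last two terms of $R_+$ add
up to
\begin{equation}
v\sum_j\frac{1-e^{-x_j\tau}}{x_j}\Big(2\beta_j-\frac{v\nu_j}{x_j}\Big).
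\label{eq:edge}
\end{equation}
The residue of $1/(1+v\Pi)=\prod_l(z-\varepsilon_l)/\prod_k(z-E_k)$ at $E_j$ is $-v\nu_j$. Using
$\varepsilon_l<E_{l+1}$, we find
\begin{equation}
\frac{v\nu_j}{\beta_j}=(\varepsilon_n-E_j)\prod_{l=N+1}^{n-1}
\frac{\varepsilon_l-E_j}{E_{l+1}-E_j}\le\varepsilon_n-E_j .
\end{equation}
So the sum \eqref{eq:edge} is positive for the top level $\varepsilon=\varepsilon_n$. In words,
$\Phi$ decreases when weight is added to any filled level or removed from the top of the band.

A change of density can be assembled from these moves. Discretize the band \eqref{eq:band} by
$\varepsilon_l=l\sigma$ and $u_l^2=\sigma\rho(\varepsilon_l)$, with $\sigma=W/n$. Take the system
with $N+1<n$ electrons and lower all its energies by $\sigma$, which leaves $\Phi$ unchanged. The
same system is reached from the one with $N$ electrons in three steps:
\begin{enumerate}
\item switch on a filled level at $\varepsilon=0$, up to the weight $\sigma\rho(0)$;
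\item switch off the top level, whose weight is $\sigma\rho(W)$;
\item multiply all weights by $e^{-\kappa\sigma}$.
\end{enumerate}
None of the steps increases $\Phi$. Per unit of Fermi energy, they lower $\ln\Phi$ by at least
\begin{equation}
R=\rho(0)R_-(0)+\rho(W)R_+(W)+\kappa(1+vI),
\label{eq:R}
\end{equation}
where each term is averaged over the corresponding step.

Now let $\sigma\to0$ with $N\sigma\to\mu\in(0,W)$. In all intermediate systems $\Pi(z)$ has the
same limit, so $\xi$ and $\nu$ converge weakly. In a finite system $\xi$ is the indicator function
of the intervals $[E_l,\varepsilon_l]$. Hence $\omega_1$ tends to Eq.~\eqref{eq:thr}, and $X$,
$\beta$ and $\gamma$ tend pointwise to the functions given, for $z>\mu$, by
\begin{equation}
X(z)=(z-\mu)\exp\int_{-\infty}^\mu\frac{\xi(y)\,dy}{z-y},\qquad
\int_0^\infty\!e^{-zt}\beta(t)\,dt=\frac1{X(z)},\qquad
\gamma(t)=\int_\mu^W\!\nu(E)X(E)e^{-Et}dE .
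\label{eq:cont}
\end{equation}
For $\gamma$ we used that $X(E_p)$ is bounded and that $\nu$ has no atom at $\mu$. The sum
\eqref{eq:edge} converges because the $x_j$ stay bounded away from zero. All other integrands are
nonnegative, so Fatou's lemma preserves the inequalities. In the limit $\chi>0$. For every
$\tau>0$, $0\le\mu_1<\mu_2<W$ and $0\le v_1<v_2$, we have therefore proved
\begin{equation}
\ln\frac{\Phi(\tau;\mu_1)}{\Phi(\tau;\mu_2)}\ge\int_{\mu_1}^{\mu_2}\!R\,d\mu>0,\qquad
\ln\frac{\Phi(\tau;v_2)}{\Phi(\tau;v_1)}\ge\int_{v_1}^{v_2}\!I\,dv>0 .
\label{eq:mono}
\end{equation}

\subsection{Bounds at all times}

At $v=0$ and at $\mu=0$ the response is a one-particle quantity. Starting Eq.~\eqref{eq:mono} from
these two cases gives
\begin{equation}
\begin{gathered}
\Phi_-(\tau)\le\Phi(\tau)\le\Phi_+(\tau),\\
\Phi_-=\exp\Big[\int_0^v\!I\,dv'\Big]\int_\mu^W\!\rho(\varepsilon)e^{-\tau(\varepsilon-\mu)}
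d\varepsilon,\qquad
\Phi_+=\exp\Big[-\!\int_0^\mu\!R\,d\mu'\Big]\int e^{-\tau(E-\varepsilon_B)}d\nu(E).
\end{gathered}
\label{eq:bounds}
\end{equation}
Through Eq.~\eqref{eq:cont}, both bounds are explicit integrals over one-particle scattering data.
We now show that, for $0<\mu<W$,
\begin{equation}
\lim_{\tau\to\infty}\frac{\ln\Phi_\pm(\tau)}{\ln\tau}
=\lim_{\tau\to\infty}\frac{\ln\Phi(\tau)}{\ln\tau}=-\alpha .
\label{eq:exp}
\end{equation}

The phase shift is smooth at $\mu$ and $0<\eta<1$. Thus $X(z)\simeq X_0(z-\mu)^\eta$ as
$z\downarrow\mu$, with $X_0>0$. Karamata's theorem \cite{Feller} states that a positive monotone
function whose Laplace transform behaves as $s^{-\eta}$ for $s\to0$ behaves as
$t^{\eta-1}/\Gamma(\eta)$ for $t\to\infty$. We apply it to the decreasing function
$e^{-\mu t}\beta(t)$, and evaluate $\gamma$ directly from Eq.~\eqref{eq:cont}:
\begin{equation}
e^{-\mu t}\beta(t)\simeq\frac{t^{\eta-1}}{X_0\Gamma(\eta)},\qquad
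e^{\mu t}\gamma(t)\simeq\frac{\nu(\mu)X_0\Gamma(1+\eta)}{t^{1+\eta}} .
\end{equation}
Hence $\chi(t+s,t)\simeq\eta\,\nu(\mu)e^{-\mu s}/t$ for each fixed real $s$. In the integrals over
$\chi_\tau$, each end of the interval $[0,\tau]$ contributes one $\ln\tau$. Fatou's lemma in $s$
then gives
\begin{equation}
\liminf_{\tau\to\infty}\frac I{\ln\tau}\ge2\eta\,\nu(\mu),\qquad
\liminf_{\tau\to\infty}\frac R{\ln\tau}\ge2\eta\,v\,\nu(\mu)
\Big[\frac{v\rho(0)}\mu+\frac{v\rho(W)}{W-\mu}+\kappa\Big].
\label{eq:liminf}
\end{equation}

On the other hand, $\pi\xi(\mu)=-{\rm Im}\ln[1+v\Pi(\mu+i0)]$, and an integration by parts gives
$\Pi'(z)=\rho(0)/z+\rho(W)/(W-z)-\kappa\Pi(z)$. With Eq.~\eqref{eq:xi} this yields
\begin{equation}
\partial_v\eta=-\nu(\mu),\qquad
\partial_\mu\eta=v\,\nu(\mu)\Big[\frac{v\rho(0)}\mu+\frac{v\rho(W)}{W-\mu}+\kappa\Big]>0 .
\end{equation}
The right-hand sides of Eq.~\eqref{eq:liminf} are therefore exactly $-\partial_v\alpha$ and
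$\partial_\mu\alpha$.

We apply Fatou's lemma once more, to the integrals over $v'$ and $\mu'$ in Eq.~\eqref{eq:bounds}.
The one-particle factor of $\Phi_-$ decays as $1/\tau$, and $\alpha\to1$ for $v\to0$. So
$\liminf\ln\Phi_-/\ln\tau\ge-1+(1-\alpha)=-\alpha$. The one-particle factor of $\Phi_+$ is bounded,
and $\alpha\to0$ for $\mu\to0$ because ${\rm Re}\,\Pi\to-\infty$. So
$\limsup\ln\Phi_+/\ln\tau\le-\alpha$. Since $\Phi_-\le\Phi\le\Phi_+$, Eq.~\eqref{eq:exp} follows.
This also proves the CN exponent, in the sense of Eq.~\eqref{eq:exp}, in the presence of the bound
state and without a long-time approximation of the propagator.

\section{Polariton properties}\label{sec:pol}

We now insert these results in Eq.~\eqref{eq:A}. The lower polariton lies below threshold, so by
Eq.~\eqref{eq:chi} it is fixed by the imaginary-time response alone.

\subsection{Polariton energies, linewidth}

Let $\Delta_0=\omega_c-\omega_1$ be the detuning and $x=\omega_1-\omega_{\rm LP}$ the distance of
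the lower polariton from threshold. The pole condition and the photonic weight
$Z=|C_{\rm LP}|^2$ read
\begin{equation}
x+\Delta_0=g^2S(x),\qquad Z=\frac1{1+g^2|S'(x)|},\qquad
S(x)=\int_0^\infty\!e^{-x\tau}\Phi(\tau)\,d\tau .
\label{eq:pole}
\end{equation}
The function $S$ decreases to zero at large $x$. For $x\to0$, Eq.~\eqref{eq:exp} gives
\begin{equation}
S(x)=x^{\alpha-1+o(1)},\qquad|S'(x)|=x^{\alpha-2+o(1)} .
\label{eq:S}
\end{equation}
Since $\alpha<1$, there is exactly one undamped pole $x>0$ for every detuning and every $g>0$. The
broadened upper branch follows from the real-time series of Sec.~\ref{sec:flow}.

The root of Eq.~\eqref{eq:pole} increases when $\Phi$ is increased pointwise. If $x_\pm$ are the
roots obtained with $\Phi_\pm$, then
\begin{equation}
\omega_1-x_+\le\omega_{\rm LP}\le\omega_1-x_- .
\end{equation}
This enclosure holds at all couplings, including those for which BW found the single power law to
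be inadequate.

At fixed cavity energy, doping raises $\omega_{\rm LP}$ for \emph{every} form factor. To see this,
note that $F(\tau)/F(0)$ equals $e^{\tau\mathcal E_0}$ times the determinant of $e^{-\tau h}$
compressed to $\mathcal K_N$. Let $Q$ project on the orthogonal complement of $\mathcal K_N$, and
let $w$ be the unit vector that extends $\mathcal K_N$ to $\mathcal K_{N+1}$. By the Schur
complement formula, adding an electron multiplies $F(\tau)/F(0)$ by
$e^{\tau\varepsilon_{N+1}}\langle w|(Qe^{\tau h}Q)^{-1}|w\rangle$.

Every unit vector $y$ in the range of $Q$ is orthogonal to $u$ and to the filled levels, so
$\langle y|h|y\rangle\ge\varepsilon_{N+1}$. Jensen's inequality gives
$Qe^{\tau h}Q\ge e^{\tau\varepsilon_{N+1}}Q$, and the factor is at most one. As $F(0)$ decreases
with $\mu$, so does $F(\tau)$. The pole, wherever it exists, then moves upward by
Eq.~\eqref{eq:chi}.

\subsection{Rabi splitting vs density}

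The threshold also rises with doping, so a blueshift alone says nothing about the splitting. The
stronger inequality \eqref{eq:mono} settles this. At fixed detuning,
\begin{equation}
x(\Delta_0,\mu_2)<x(\Delta_0,\mu_1)\qquad\text{for all }0\le\mu_1<\mu_2<W,\ v>0,\ g>0
\text{ and all }\Delta_0 .
\label{eq:x}
\end{equation}
Likewise, $x$ increases strictly with $v$.

At resonance the Rabi splitting is $x+(\omega_{\rm UP}-\omega_1)$, where $\omega_{\rm UP}$ is the
upper polariton energy. By Eq.~\eqref{eq:x}, the first term is largest in the undoped well and
falls at every density. For the bands \eqref{eq:band}, any rise of the splitting must therefore
come entirely from the upper branch. This supports the interpretation that BW gave of the rise in
their data. At weak coupling, Eqs.~\eqref{eq:pole} and \eqref{eq:S} give
$x=g^{2/(2-\alpha)+o(1)}$, as expected from the power-law theories \cite{AG,Pimenov}.

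Spin polarization is essential for Eq.~\eqref{eq:x}. A second spin species that scatters off the
hole changes the CN exponent to $\eta^2+(1-\eta)^2$, which decreases with $\mu$ at low density. A
splitting that grows with density was indeed found for trion-polaritons \cite{BWtrion}.

\subsection{Spectral weights}

Consider two samples whose cavities are tuned to give the same $x$. Since
$|S'(x)|=\int_0^\infty\tau e^{-x\tau}\Phi\,d\tau$, Eq.~\eqref{eq:mono} shows that the denser one has
the larger photonic weight. Inserting $\Phi_\pm$ in the same integral bounds $Z$ from both sides.

The Hopfield coefficient also bounds the blueshift. Equation~\eqref{eq:pole} gives
$\partial x/\partial\Delta_0=-Z$. At fixed $\omega_c$, let an increase of $\mu$ raise the threshold
by $\delta\omega_1$. By Eq.~\eqref{eq:x}, $\omega_{\rm LP}$ rises by at least
$\delta\omega_1-x(\Delta_0-\delta\omega_1,\mu)+x(\Delta_0,\mu)$. With Eq.~\eqref{eq:thr} we obtain
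\begin{equation}
\frac{d\omega_{\rm LP}}{d\mu}\bigg|_{\omega_c}\ge
\big(1-|C_{\rm LP}|^2\big)\,\frac{d\omega_1}{d\mu}
=\big(1-|C_{\rm LP}|^2\big)\Big(1-\frac{\delta_F}\pi\Big),
\label{eq:blue}
\end{equation}
where the left side is the lower limit of the difference quotients from the right. A transition of
fixed strength that merely followed the threshold would give equality. Every quantity in
Eq.~\eqref{eq:blue} can be measured, so it tests the model without a fit parameter.

\subsection{Lower polariton effective mass}

For a flat matter dispersion, the lower polariton mass in units of the photon mass is
$m_{\rm LP}/m_c=(\partial\omega_{\rm LP}/\partial\Delta_0)^{-1}=1/Z$. BW observed that doping makes
the polariton lighter at negative detuning and heavier at large positive detuning. Such a reversal
is unavoidable.

The difference $x(\Delta_0,\mu_1)-x(\Delta_0,\mu_2)$ vanishes for $\Delta_0\to-\infty$, where
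$x+\Delta_0\to0$, and for $\Delta_0\to+\infty$, where $x\to0$. Integrating
$\partial x/\partial\Delta_0=-Z$ and using Eq.~\eqref{eq:x}, we find for $\mu_1<\mu_2$
\begin{equation}
\int_{-\infty}^{\Delta_0}\left[\frac{m_c}{m_{\rm LP}(\Delta,\mu_2)}
-\frac{m_c}{m_{\rm LP}(\Delta,\mu_1)}\right]d\Delta\;
\begin{cases}>0,&\Delta_0\text{ finite},\\=0,&\Delta_0=+\infty .\end{cases}
\end{equation}
The mass curves of any two densities must therefore cross, whatever the coupling. Their order at
the two ends follows from Eqs.~\eqref{eq:pole} and \eqref{eq:S}:
\begin{equation}
\frac{m_{\rm LP}}{m_c}-1\simeq\frac{g^2}{\Delta_0^2}\int_\mu^W\!\rho\,d\varepsilon
\quad(\Delta_0\to-\infty),\qquad
\frac{m_{\rm LP}}{m_c}=\Delta_0^{\frac{2-\alpha}{1-\alpha}+o(1)}\quad(\Delta_0\to+\infty).
\end{equation}
The last exponent increases with density, starting from the two-level value $2$.

\section{Conclusion and outlook}\label{sec:end}

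For an immobile hole, the response of the 2DEG at all times and densities follows from the closed
equations \eqref{eq:flow}, whatever the form factor. For the two-dimensional bands \eqref{eq:band}
we proved that the response measured from threshold decreases with doping, and we bounded it on
both sides with the exact edge exponent. The approach of the lower polariton to the threshold and
the crossing of its mass curves, previously seen for selected parameters, thus hold for every
density, attraction and light-matter coupling.

Our bounds do not fix the threshold amplitude, for which we refer to Ref.~\onlinecite{OT}. We have
also proved no inequality for the peak position or the width of the upper polariton. Hole recoil,
finite temperature and electron-electron interactions remain outside the treatment. Finally, the
exponential factor in Eq.~\eqref{eq:F} is the overlap $G$ that governs heavy impurities in atomic
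Fermi gases \cite{massgap,Rautenberg}, so Eqs.~\eqref{eq:flow} can be used there as well.

\end{document}
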